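\documentclass{revtex4}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The Touchdown Profile for the Hyperbolic MEMS Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how solutions of $u_{tt}-\Delta u=-u^{-p}$, $p>1$, reach zero.
In one space dimension every touchdown of a smooth solution has the rate $(T-t)^{2/(p+1)}$ of the associated ODE.
In dimensions up to three, without symmetry or smallness assumptions, a generic interior touchdown has this rate, takes place at a single point and leaves a profile of order $|x|^{4/(p+1)}$.
We also prove that the ODE solution is stable in all dimensions and construct infinitely many unstable self--similar solutions, which show that genericity is needed in dimensions two and three.
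This establishes a conjecture of Gimperlein, He and Lacey in these dimensions, including the physical case of a membrane.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A solution of a nonlinear wave equation may break down without becoming large, simply by reaching a value at which the nonlinearity is singular.
This is called quenching or touchdown, and the basic example is
\begin{equation}
\label{eq_main}
u_{tt}-\Delta u=-u^{-p}, \qquad p>1,
\end{equation}
for a positive function $u$ of $t$ and $x\in\mathbb{R}^N$.
For $p=2$ and $N\leq 2$, Eq. (\ref{eq_main}) governs the gap between a charged elastic membrane and a rigid plate in an undamped micro--electro--mechanical system (MEMS), see Ref. \onlinecite{LW}.
That touchdown occurs has been known since the work of Chang and Levine Ref. \onlinecite{CL}.
The natural next question is what the solution looks like at that moment.
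Formal expansions and numerics (Ref. \onlinecite{KLNT}, Ref. \onlinecite{GHL}) predict for $p=2$ that the gap typically closes like $(T-t)^{2/3}$ and that the final shape is proportional to $|x|^{4/3}$.
To our knowledge, neither the rate nor the profile has been established rigorously, not even for $N=1$.

In the present paper we prove these predictions for all $p>1$ and $N\leq 3$.
We first show that the solution of Eq. (\ref{eq_main}) which is constant in space and self--similar is nonlinearly stable, in every dimension (Theorem \ref{thm_stab}).
Our main result concerns arbitrary large data: for $N\leq 3$, any solution which touches down in the interior of the domain can be perturbed into one that touches down at a single point with the predicted rate and profile, and this behaviour persists under further perturbations (Theorem \ref{thm_generic}).
For $N=1$, touchdown never occurs at the boundary and the predicted rate holds for \emph{every} smooth solution (Theorem \ref{thm_1d}).
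For $N=2,3$ there are exceptions, since we construct infinitely many nontrivial self--similar solutions (Theorem \ref{thm_ss}).

The usual tool for large data is a Lyapunov functional in similarity coordinates, as in Ref. \onlinecite{MZ}.
It requires a scaling exponent of at most $\frac12$, whereas the critical Sobolev exponent of Eq. (\ref{eq_main}) is $\frac N2+\frac{2}{p+1}$.
In particular, the membrane problem is energy supercritical.
We proceed differently and lower the solution by a constant $s$ shortly before it touches down.
For $N\leq 3$ the touchdown time is then a monotone function of $s$ and hence differentiable almost everywhere.
Furthermore, all $s$--derivatives of the solution have the same sign, and they dominate the derivatives in space and time.
At a point of differentiability this yields scale invariant estimates of all orders, and the rescaled limits turn out to be positive concave functions on a half space.
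Such functions depend on time only, which reduces the problem to an ODE.

\subsection{Notations}
We write $\Box=\partial_t^2-\Delta$ and
$$ \beta:=\frac{2}{p+1}, \qquad \mu:=1-\beta=\frac{p-1}{p+1}, \qquad \kappa:=(\beta\mu)^{-1/(p+1)}. $$
The open ball of radius $R$ around $x_0$ is $B_R(x_0)$, and $B_R:=B_R(0)$.
Truncated backward lightcones are denoted by
$$ K(x_0,t_0;t_1):=\{(x,t): t\geq t_1,\ |x-x_0|\leq t_0-t\}. $$
Smooth means $C^\infty$, and solutions of Eq. (\ref{eq_main}) are always smooth and positive.
The symbols $\nabla$ and $\nabla^2$ refer to the variable $x$.
Positive constants $C$ and $c$ may change from line to line.

\section{The Touchdown Problem}

\subsection{Definition of the System, Known Results}
\label{sec_def}
Let $N\leq 3$ and let $\Omega\subset\mathbb{R}^N$ be a bounded domain with smooth boundary.
We consider Eq. (\ref{eq_main}) in $\Omega$ with
$$ u|_{\partial\Omega}=1, \qquad (u,u_t)|_{t=0}=(u_0,u_1). $$
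A constant in front of the nonlinearity, which represents the voltage, can be removed by a dilation of space and time.
Let $\mathcal{X}$ be the set of all $(u_0,u_1)\in C^\infty(\overline\Omega)^2$ with $u_0>0$ that satisfy the compatibility conditions of all orders, equipped with the $C^\infty$ topology.
For data in $\mathcal{X}$ there is a maximal solution on $\overline\Omega\times[0,T)$.
If $T<\infty$, the \emph{touchdown set}
$$ Z:=\Big\{x_0\in\overline\Omega: \liminf_{(x,t)\to(x_0,T)}u(x,t)=0\Big\} $$
is compact and nonempty, see Sec. \ref{sec_local}.

Eq. (\ref{eq_main}) has the homogeneous solution $\kappa(T-t)^\beta$.
We say that $x_0\in Z\cap\Omega$ is of \emph{ODE type} if there is a $C^3$ function $\theta$, defined near $x_0$, such that $\theta\geq T=\theta(x_0)$ and
\begin{equation}
\label{eq_odetype}
u(x,t)=\kappa(\theta(x)-t)^\beta(1+o(1)), \qquad u_t(x,t)=-\beta\kappa(\theta(x)-t)^{\beta-1}(1+o(1))
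\end{equation}
as $(x,t)\to(x_0,T)$, $t<T$.
If in addition $\nabla^2\theta(x_0)$ is positive definite, we call $x_0$ \emph{nondegenerate}.
In this case
\begin{equation}
\label{eq_profile}
u(x,t)=\kappa\big(T-t+q(x-x_0)\big)^\beta(1+o(1))
\end{equation}
with a positive definite quadratic form $q$.

Criteria for touchdown and for global existence go back to Ref. \onlinecite{CL}, Ref. \onlinecite{LS} and Ref. \onlinecite{Smith}.
For $p=2$ and $N=1$, Kavallaris, Lacey, Nikolopoulos and Tzanetis Ref. \onlinecite{KLNT} excluded nonconstant smooth self--similar profiles and studied the touchdown formally and numerically.
Gimperlein, He and Lacey Ref. \onlinecite{GHL} considered radial solutions for $p=2$ and $N\geq 2$.
For $2\leq N\leq 7$ they derived a sequence of nontrivial self--similar solutions by formal matching, and they stated the following conjecture (Ref. \onlinecite{GHL}, Conjecture 3.1).
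\begin{itemize}
\item[(a)] The homogeneous solution is stable in similarity coordinates, up to a change of $T$.
\item[(b)] A generic radial solution which touches down, and is strictly increasing in $|x|$ for $t$ near $T$, satisfies $u(0,t)\sim\kappa(T-t)^{2/3}$ and $u(x,T)\sim C|x|^{4/3}$, with a transition at $|x|\approx (T-t)^{1/2}$.
\item[(c)] The nontrivial self--similar solutions are unstable.
\end{itemize}
We prove (a) for all $N$, and (b) for interior touchdown and $N\leq 3$.
We construct the self--similar solutions for $2\leq N\leq 7$ and show that the ones constructed are linearly unstable.
For $N\leq 3$ we obtain the nonlinear instability of every interior touchdown which is not of ODE type.
We do not prove (b) for $N\geq 4$, and we do not decide whether $Z$ can meet $\partial\Omega$ for $N=2,3$.

Much more is known about blow up for $\Box u=|u|^{p-1}u$, see Ref. \onlinecite{MZ}, Ref. \onlinecite{Ostermann}, Ref. \onlinecite{KL} and the references there, and we borrow several ideas from that theory.
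Caffarelli and Friedman Ref. \onlinecite{CF1}, Ref. \onlinecite{CF2} used the positivity of the fundamental solution to compare derivatives of the solution and to obtain convex blow up limits.
For $N=2,3$ they imposed conditions on the data that make the solution monotone.
We replace such conditions by the almost everywhere differentiability of a monotone function, a device familiar from the work of Struwe Ref. \onlinecite{Struwe} on variational problems.
A power of the solution serves as the time coordinate in the stability proof of Kadar and Li Ref. \onlinecite{KL}, and we make the same choice in Sec. \ref{sec_stab}.
The shooting method of Sec. \ref{sec_ss} is adapted from Ref. \onlinecite{BMW} and Ref. \onlinecite{DD}.

\subsection{Local Theory and Positivity}
\label{sec_local}
For $\varepsilon\in(0,\frac12]$ replace $u^{-p}$ by a smooth function on $\mathbb{R}$ which agrees with it for $u\geq\varepsilon$ and is bounded together with each of its derivatives.
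For $N\leq 3$ this \emph{truncated problem} has global smooth solutions that depend continuously on the data and smoothly on parameters.
This is standard, because the $H^2$ energy estimate is linear and $H^2\subset L^\infty$.
Consequently, a solution of Eq. (\ref{eq_main}), on $\Omega$ or on a cone, can be continued as long as it stays away from zero.
By time reversibility, the flow from time $0$ to a time $t_1<T$ is a local homeomorphism of $\mathcal{X}$.
We may therefore perturb a solution at time $t_1$ instead of time $0$.
Small perturbations with compact support in $\Omega$ are always admissible.

\begin{lemma}
\label{lem_local}
Let $u$ be a solution with $T<\infty$.
\begin{itemize}
\item[(i)] Let $x_0\in\overline\Omega$ and $0\leq t_1<T$. If $u$ is bounded away from zero on $K(x_0,T;t_1)\cap(\overline\Omega\times[0,T))$, then $x_0\notin Z$ and $u$ extends smoothly across $(x_0,T)$.
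\item[(ii)] Let $u^n$ be solutions whose data converge to those of $u$, with touchdown times $T_n$ and touchdown sets $Z_n$. Then $\liminf T_n\geq T$. If $T_n\to T$, then any neighbourhood of $Z$ contains $Z_n$ for large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $u\geq 2\varepsilon$ on the set in (i) and solve the truncated problem from time $t_1$.
By finite speed of propagation its solution agrees with $u$ on that set.
Hence it exceeds $\varepsilon$ on the part over $\overline\Omega$ of a slightly larger cone $K(x_0,T+h;t_1)$, where it solves Eq. (\ref{eq_main}).
This proves (i).
The bound $\varepsilon$ on the larger cone persists for nearby data.
Since the hypothesis of (i) holds at every $x_0\notin Z$, the second claim of (ii) follows by compactness.
The first claim of (ii) is continuous dependence on the data.
\end{proof}

Given an initial time $t_1$ and a function $w$, we denote by $w^{\mathrm{free}}$ the solution of the free wave equation with the same Cauchy data as $w$ at time $t_1$.

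\begin{lemma}
\label{lem_pos}
Let $N\leq 3$ and let $w$ and $V\geq 0$ be smooth on $K(x_0,t_0;t_1)\cap\{t<t_2\}$.
If $(\Box-V)w\geq 0$ and $w^{\mathrm{free}}\geq 0$ on this set, then $w\geq w^{\mathrm{free}}$.
\end{lemma}

\begin{proof}
We have $w=w^{\mathrm{free}}+\mathcal{K}(\Box-V)w+\mathcal{K}Vw$ where $\mathcal{K}$ is the Duhamel operator.
For $N\leq 3$ it preserves positivity and satisfies $\|\mathcal{K}g(t)\|_\infty\leq\int_{t_1}^t(t-t')\|g(t')\|_\infty dt'$, with norms taken over sections of the cone.
Thus the Neumann series for $w$ converges locally uniformly, and all its terms are nonnegative.
\end{proof}

The difference $w$ of two solutions of Eq. (\ref{eq_main}) satisfies $\Box w=Vw$ with $V>0$, since $-u^{-p}$ is increasing in $u$.
Lemma \ref{lem_pos} is therefore also a comparison principle, valid in cones that avoid $\partial\Omega$.

\section{Stability of the Homogeneous Solution}
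\label{sec_stab}

\subsection{Adapted Coordinates}
In this subsection and the next, $N\geq 1$ is arbitrary.
The substitution $u=\kappa\rho^\beta$ turns Eq. (\ref{eq_main}) into
\begin{equation}
\label{eq_rho}
\rho\,\Box\rho=\mu\,(\rho_t^2-|\nabla\rho|^2-1),
\end{equation}
and the homogeneous solution with $T=0$ becomes $\rho=-t$.
Where $\rho_t<0$ we can use $r=\rho$ as a coordinate and write $t=\Theta(r,x)$.
We regard $a:=-\rho_t$ and $b:=\nabla\rho$ as functions of $(r,x)$ and put $Q:=a^2-|b|^2$.
The old derivatives $\partial_t$ and $\nabla$ are replaced by $-a\partial_r$ and $\nabla+b\partial_r$.
Hence $\Theta_r=-1/a$, $\nabla\Theta=b/a$, and Eq. (\ref{eq_rho}) yields
\begin{equation}
\label{eq_sys}
aa_r-b\cdot b_r-\operatorname{div}b=\frac{\mu}{r}(Q-1), \qquad ab_r-ba_r-\nabla a=0.
\end{equation}
For $\mathbf{w}:=(a-1,b)^T$ this reads
$$ A(\mathbf{w})\mathbf{w}_r-\sum_{i=1}^N A^i\partial_i\mathbf{w}=\frac{S(\mathbf{w})}{r}, \qquad
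A(\mathbf{w})=\left(\begin{array}{cc}a&-b^T\\-b&aI\end{array}\right), \qquad
S(\mathbf{w})=\left(\begin{array}{c}\mu(Q-1)\\0\end{array}\right), $$
with constant symmetric matrices $A^i$.
The system is symmetric hyperbolic for small $\mathbf{w}$, and touchdown now takes place at the fixed time $r=0$.

\subsection{Energy Estimates and Stability}

\begin{theorem}
\label{thm_stab}
Let $N\geq 1$ and $p>1$.
There exist $m\in\mathbb{N}$ and $\varepsilon_0,\sigma,C>0$ with the following property.
Let $\mathbf{f}=(f_0,f_1)\in C^\infty(\overline{B_4})^2$ and $\varepsilon:=\|\mathbf{f}\|_{C^m}<\varepsilon_0$.
Then there is a function $\theta=\theta_{\mathbf{f}}$ with $\|\theta\|_{C^3(\mathbb{R}^N)}\leq C\varepsilon$ such that Eq. (\ref{eq_rho}) with
$$ (\rho,\rho_t)|_{t=-1}=(1+f_0,-1+f_1) $$
has a smooth positive solution on $K(0,2;-1)\cap\{t<\theta(x)\}$.
On this set, both $\rho/(\theta(x)-t)$ and $-\rho_t$ are equal to
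\begin{equation}
\label{eq_asym}
(1-|\nabla\theta(x)|^2)^{-1/2}+O\big(\varepsilon(\theta(x)-t)^\sigma\big).
\end{equation}
The map $\mathbf{f}\mapsto\theta_{\mathbf{f}}$ is continuous from $C^\infty$ to $C^3$.

The same holds, with other constants, if $\mathbf{f}$ depends smoothly on a finite--dimensional parameter $\eta$, $|\eta|\leq 1$.
In this case all norms are taken jointly in $(x,\eta)$ and the conclusions hold for $|\eta|\leq\frac12$.
\end{theorem}

\begin{proof}
We treat $\eta$ as additional space variables on which $\nabla$ and $\Delta$ do not act.
After multiplying $\mathbf{f}$ by a fixed cut--off function which equals $1$ for $|x|\leq 3$, $|\eta|\leq\frac12$, we may work on a torus of some dimension $d\geq N$.
Let $\partial$ stand for the derivatives in all $d$ variables and fix an integer $k>\frac d2+3$.
If $m$ is large and $\varepsilon_0$ is small, the local theory for Eq. (\ref{eq_rho}) gives a smooth solution for $-1\leq t\leq-\frac14$ with $\|\rho+t\|_{C^{k+1}}\leq C\varepsilon$.
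The level set $\{\rho=\frac12\}$ is then a graph, and it carries smooth data for Eq. (\ref{eq_sys}) with
$\|\mathbf{w}(\frac12)\|_{H^k}+\|\Theta(\frac12)+\frac12\|_{H^k}\leq C\varepsilon$.

We solve Eq. (\ref{eq_sys}) in the direction of decreasing $r$.
For $r>0$ a smooth solution persists as long as $\mathbf{w}$ is small and $\partial\mathbf{w}$ is bounded (Ref. \onlinecite{Majda}, Chapter 2).
Assume that
\begin{equation}
\label{eq_boot}
\|\mathbf{w}(r)\|_\infty+r\|\partial\mathbf{w}(r)\|_\infty\leq\varepsilon_1
\end{equation}
on an interval $(r_*,\frac12]$, where $\varepsilon_1$ is a small constant.
The energy
$E:=\sum_{|\alpha|\leq k}\int\partial^\alpha\mathbf{w}\cdot A\,\partial^\alpha\mathbf{w}$
is equivalent to $\|\mathbf{w}\|_{H^k}^2$ and satisfies
$$ E'=\sum_{|\alpha|\leq k}\int\partial^\alpha\mathbf{w}\cdot\Big((\partial_rA)\,\partial^\alpha\mathbf{w}+\frac2r\partial^\alpha S-2[\partial^\alpha,A]\mathbf{w}_r\Big). $$
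The linear part $(2\mu(a-1),0)^T$ of $S$ gives a nonnegative contribution.
The rest of $S$ is quadratic, so its $H^k$ norm is at most $C\|\mathbf{w}\|_\infty\|\mathbf{w}\|_{H^k}$.
In the other terms we insert $\mathbf{w}_r=\sum_i A^{-1}A^i\partial_i\mathbf{w}+r^{-1}A^{-1}S$.
Since $A-I$ and $A^{-1}S$ vanish at $\mathbf{w}=0$, the Moser inequalities show that
$$ \|(\partial_rA)\partial^\alpha\mathbf{w}\|_{L^2}+\|[\partial^\alpha,A]\mathbf{w}_r\|_{L^2}\leq C\big(\|\partial\mathbf{w}\|_\infty+r^{-1}\|\mathbf{w}\|_\infty\big)\|\mathbf{w}\|_{H^k}. $$
Thus $-E'\leq C\varepsilon_1E/r$.
We fix $\varepsilon_1$ with $C\varepsilon_1\leq 1$ and obtain
\begin{equation}
\label{eq_Hk}
\|\mathbf{w}(r)\|_{H^k}\leq C\varepsilon r^{-1/2}.
\end{equation}
Next we write Eq. (\ref{eq_sys}) in the form
$$ \big(r^{-2\mu}(Q-1)\big)_r=2r^{-2\mu}\operatorname{div}b, \qquad (b/a)_r=a^{-2}\nabla a. $$
Integration and Eq. (\ref{eq_Hk}) give $|b/a|\leq C\varepsilon$ and $|Q-1|\leq C\varepsilon r^\sigma$ with $\sigma:=\min\{\mu,\frac14\}$.
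Since $a^2=Q/(1-|b/a|^2)$, the left--hand side of Eq. (\ref{eq_boot}) is at most $C\varepsilon$.
For small $\varepsilon_0$ this improves Eq. (\ref{eq_boot}).
Hence the solution exists, and obeys these estimates, for all $r\in(0,\frac12]$.

Set $\Theta(r):=\Theta(\frac12)+\int_r^{1/2}a^{-1}dr'$.
The identity $\nabla\Theta=b/a$ holds at $r=\frac12$ and is propagated by the equation for $b/a$.
Inverting $r\mapsto\Theta(r,x)$ therefore continues the solution $\rho$ of Eq. (\ref{eq_rho}) to all $t<\theta:=\Theta(0+)$.
By Eq. (\ref{eq_Hk}),
\begin{equation}
\label{eq_conv}
\|\Theta(r)+r-\theta\|_{C^3}\leq C\varepsilon r^{1/2}.
\end{equation}
This gives the bound for $\theta$ and shows that $a=(1-|\nabla\theta|^2)^{-1/2}+O(\varepsilon r^\sigma)$.
Together with $\theta-t=\int_0^\rho a^{-1}dr$ we arrive at Eq. (\ref{eq_asym}).
Finally, $\Theta(r)$ depends continuously on $\mathbf{f}$ for each $r>0$, and Eq. (\ref{eq_conv}) is uniform in $\mathbf{f}$.
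\end{proof}

We take $\varepsilon_0$ so small that $|\theta|,|\nabla\theta|\leq\frac12$.
By finite speed of propagation, $\theta|_{B_1}$ is then determined by $\mathbf{f}|_{B_3}$, and it is radial if $\mathbf{f}$ is.
To interpret the result, put $T=\theta(0)$ and pass to the similarity coordinates
\begin{equation}
\label{eq_sim}
\tau:=-\log(T-t), \qquad y:=\frac{x}{T-t}.
\end{equation}
Eq. (\ref{eq_asym}) becomes
$$ e^{\beta\tau}u=\kappa\left(\frac{1+\nabla\theta(0)\cdot y}{\sqrt{1-|\nabla\theta(0)|^2}}\right)^\beta+O(e^{-\sigma\tau}), \qquad |y|\leq 1. $$
Thus the solution converges exponentially to a Lorentz transform of the homogeneous one.
For radial perturbations $\nabla\theta(0)=0$, and we obtain part (a) of the conjecture.

\subsection{Persistence and Nondegeneracy}
We return to the problem on $\Omega$.
Let $x_0\in Z\cap\Omega$ and let $\delta\in(0,T)$ be such that $\overline{B_{4\delta}(x_0)}\subset\Omega$.
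The rescaled solution
$$ u_\delta(x,t):=\delta^{-\beta}u(x_0+\delta x,T+\delta t) $$
is of the form $\kappa\rho^\beta$, and we define $\mathbf{f}_\delta[u]:=(\rho-1,\rho_t+1)|_{t=-1}$ on $\overline{B_4}$.
For a nearby solution $\tilde u$, with touchdown time $\tilde T$ and touchdown set $\tilde Z$, we define $\mathbf{f}_\delta[\tilde u]$ using the same $x_0$, $T$ and $\delta$.

\begin{lemma}
\label{lem_persist}
Suppose that $\|\mathbf{f}_\delta[u]\|_{C^m}<\varepsilon_0$.
Let the data of $\tilde u$ be sufficiently close or equal to those of $u$, and set
$\tilde\theta(x):=T+\delta\,\theta_{\mathbf{f}_\delta[\tilde u]}((x-x_0)/\delta)$.
Then $\tilde\theta\geq\tilde T$ on $B_\delta(x_0)$.
The points of $\tilde Z$ in this ball are exactly those with $\tilde\theta=\tilde T$, and they are of ODE type.
As the data of $\tilde u$ tend to those of $u$, we have $\tilde T\to T$, and $\tilde Z$ is eventually contained in any neighbourhood of $Z$.
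\end{lemma}

\begin{proof}
After rescaling, $\tilde u$ agrees with the solution of Theorem \ref{thm_stab} wherever both are defined.
The latter is positive for $t<\tilde\theta(x)$ and tends to zero as $t\to\tilde\theta(x)$.
This proves $\tilde\theta\geq\tilde T$ and the description of $\tilde Z$.
At a point with $\tilde\theta=\tilde T$ we have $\nabla\tilde\theta=0$, so Eq. (\ref{eq_asym}) implies Eq. (\ref{eq_odetype}).
For $\tilde u=u$ we have $\tilde\theta(x_0)=T$.
Hence $\tilde T\leq\tilde\theta(x_0)\to T$, and Lemma \ref{lem_local} gives the last statement.
\end{proof}

A degenerate minimum of $\theta$ can be removed by a small change of the data.

\begin{lemma}
\label{lem_nondeg}
There is an open neighbourhood $\mathcal{U}\subset\{\|\mathbf{f}\|_{C^m}<\varepsilon_0\}$ of zero in $C^\infty(\overline{B_4})^2$ with the following property.
Let $\mathbf{f}\in\mathcal{U}$ be such that $\theta_{\mathbf{f}}$ has a local minimum at $0$.
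Then there exist $r_0\in(0,1)$ and a sequence $\mathbf{f}^n\to\mathbf{f}$, with $\mathbf{f}^n-\mathbf{f}$ compactly supported in $B_4$, such that $\theta_{\mathbf{f}^n}$ attains its minimum over $\overline{B_{r_0}}$ only at $0$ and $\nabla^2\theta_{\mathbf{f}^n}(0)>0$.
If $\mathbf{f}$ is radial, so are the $\mathbf{f}^n$.
\end{lemma}

\begin{proof}
For $\eta=(\eta_0,\eta')\in\mathbb{R}\times\mathbb{R}^N$ let $P_\eta(x):=\eta_0|x|^2+\eta'\cdot x$.
Fix a radial $\chi\in C_c^\infty(B_4)$ with $\chi=1$ on $B_3$, and a small $\varepsilon_2>0$.
Theorem \ref{thm_stab}, applied to the family $(f_0+\varepsilon_2\chi P_\eta,f_1)$, gives a function $\theta(x,\eta)$ which depends continuously in $C^3$ on $\mathbf{f}$ near zero.

Consider first $\mathbf{f}=0$ and let a dot denote the derivative with respect to one component of $\eta$ at $\eta=0$.
Then $t\,\Box\dot\rho=2\mu\dot\rho_t$, with data $(\varepsilon_2\dot P,0)$ on $B_3$.
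Since $\Delta\dot P$ is constant, $\dot\rho-\varepsilon_2\dot P$ depends only on $t$ for $|x|\leq 1$.
Differentiating $\rho(x,\Theta)=r$ gives $\dot\Theta(r,x)=\dot\rho(x,-r)$, and Eq. (\ref{eq_conv}) yields $\nabla\dot\theta=\varepsilon_2\nabla\dot P$ on $B_1$.
Thus, at $(x,\eta)=(0,0)$,
$$ \partial_{\eta'}\nabla\theta=\varepsilon_2I, \qquad \partial_{\eta_0}\nabla\theta=0, \qquad \partial_{\eta'}\nabla^2\theta=0, \qquad \partial_{\eta_0}\nabla^2\theta=2\varepsilon_2I. $$
We choose $\mathcal{U}$ so that these relations hold with small errors for $\mathbf{f}\in\mathcal{U}$.

For $\mathbf{f}$ as in the statement we have $\nabla\theta(0,0)=0$.
By the implicit function theorem there is a curve $\eta'(\eta_0)$ with $\eta'(0)=0$ such that $G(x,\eta_0):=\theta(x,\eta_0,\eta'(\eta_0))$ satisfies $\nabla G(0,\eta_0)=0$.
In the radial case $\eta'\equiv 0$ by uniqueness.
For some $r_0$ we have $\partial_{\eta_0}\nabla^2G\geq\varepsilon_2I$ and $G(x,0)\geq G(0,0)$ whenever $|x|,|\eta_0|\leq r_0$.
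Taylor's formula for $G(\cdot,\eta_0)-G(\cdot,0)$ now gives
$$ G(x,\eta_0)-G(0,\eta_0)\geq\tfrac12\varepsilon_2\eta_0|x|^2, \qquad |x|\leq r_0,\quad 0<\eta_0\leq r_0. $$
The claim follows by letting $\eta_0\to 0+$ along a sequence.
\end{proof}

\section{Generic Touchdown}

\subsection{A Criterion for Touchdown of ODE Type}
The next result is the central step.
It states that a touchdown is of ODE type if lowering the solution by $s$ advances it by at most $O(s)$.
We place the touchdown point at the origin of spacetime.

\begin{proposition}
\label{prop_crit}
Let $N\leq 3$ and $K:=K(0,h;t_1)$ with $t_1<0<h$.
Let $u$ solve Eq. (\ref{eq_main}) on $K\cap\{t<0\}$ and suppose that its infimum over $K(0,0;t_1)\cap\{t<0\}$ is zero.
Assume that there are $M,s_0>0$ such that, for $0\leq s\leq s_0$, the solution $u^s$ with data $(u-s,u_t)$ at time $t_1$ exists on $K\cap\{t<-Ms\}$.
Then there is a sequence $\delta_n\to 0$ such that
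$$ \delta_n^{-\beta}u(\delta_nx,\delta_nt)\to\kappa(-t)^\beta \quad\mbox{in } C^\infty_{\mathrm{loc}}(\mathbb{R}^N\times(-\infty,0)). $$
\end{proposition}

We begin with the estimates that provide compactness.

\begin{lemma}
\label{lem_harnack}
Under the assumptions of Proposition \ref{prop_crit} we have, on $K\cap\{-2Ms_0\leq t<0\}$,
\begin{equation}
\label{eq_harnack}
|\partial^\alpha u|\leq C_\alpha|t|^{-|\alpha|}u, \qquad \partial_e^2u\leq C|t|^{-1}u
\end{equation}
for all spacetime multi--indices $\alpha$ and all unit vectors $e\in\mathbb{R}^{N+1}$.
\end{lemma}

\begin{proof}
The function $v:=-u^s$ is smooth in $(s,x,t)$ and solves $\Box v=F(v)$ with $F(v)=(-v)^{-p}$.
All derivatives of $F$ are positive.
Put $V:=F'(v)$ and $z_j:=\partial_s^jv$.
Then $(\Box-V)z_1=0$ and $z_1^{\mathrm{free}}=1$.
For $j\geq 2$ we have $z_j^{\mathrm{free}}=0$ and, by Fa\`a di Bruno's formula,
$$ (\Box-V)z_j=S_j:=\sum_\pi F^{(|\pi|)}(v)\prod_{B\in\pi}z_{|B|}, $$
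where $\pi$ runs through the partitions of $\{1,\dots,j\}$ into at least two blocks.
Lemma \ref{lem_pos} and induction show that $z_j\geq 0$ and $S_j\geq 0$ for all $j$.
Fix $(x,t)$ and expand $v$ in $s$ on $[0,s_1]$, where $s_1:=|t|/(2M)$.
All terms of positive order and the remainder are nonnegative.
Since $u^{s_1}(x,t)>0$, we conclude that
\begin{equation}
\label{eq_zj}
0\leq z_j|_{s=0}\leq j!\,s_1^{-j}(u-u^{s_1})\leq j!\,(2M)^j|t|^{-j}u.
\end{equation}

From now on $s=0$.
Let $Y_k:=z_1+\dots+z_k$, so that $Y_k^{\mathrm{free}}=1$ and $(\Box-V)Y_k=S_2+\dots+S_k$, the sum being empty for $k=1$.
We claim that $|\partial^\alpha v|\leq C_\alpha Y_k$ if $|\alpha|=k\geq 1$.
Assuming this for lower orders, we have
$$ |(\Box-V)\partial^\alpha v|\leq C\sum_\pi F^{(|\pi|)}(v)\prod_{B\in\pi}Y_{|B|}\leq C(S_2+\dots+S_k), $$
where $\pi$ runs through the partitions of $\{1,\dots,k\}$ into at least two blocks.
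Indeed, expanding the products gives terms $F^{(i)}(v)z_{j_1}\cdots z_{j_i}$ with $i\geq 2$ and $j:=j_1+\dots+j_i\leq k$, and each of these occurs in $S_j$.
Moreover, $(\partial^\alpha v)^{\mathrm{free}}$ is bounded on $K$ because its data are smooth on the compact base.
Lemma \ref{lem_pos} thus applies to $C_\alpha Y_k\pm\partial^\alpha v$ if $C_\alpha$ is large, which proves the claim.
Likewise, $(\Box-V)\partial_e^2v=F''(v)(\partial_ev)^2\geq 0$ implies $\partial_e^2v+Cz_1\geq 0$.
Both estimates now follow from Eq. (\ref{eq_zj}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_crit}]
Set $g(\delta):=u(0,-\delta)$ and $U_\delta(x,t):=u(\delta x,\delta t)/g(\delta)$.
For small $\delta$ this is defined on any given compact subset of the half space $\{t<0\}$, and
$$ U_\delta(0,-1)=1, \qquad \Box U_\delta=-\lambda(\delta)U_\delta^{-p}, \qquad \lambda(\delta):=\delta^2g(\delta)^{-p-1}. $$
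By Eq. (\ref{eq_harnack}), $\log U_\delta$ is locally uniformly Lipschitz and all derivatives of $U_\delta$ are locally uniformly bounded.
In particular, $\lambda(\delta)=-\Box U_\delta(0,-1)$ is bounded, that is, $g(\delta)\geq c\delta^\beta$.
It follows that $\liminf_{\delta\to 0}\delta g'(\delta)/g(\delta)\leq\beta$, since otherwise integration would give $g(\delta)=o(\delta^\beta)$.
We choose $\delta_n\to 0$ which realizes this lower limit, such that $\lambda(\delta_n)\to\lambda\geq 0$ and $U_{\delta_n}\to U>0$ in $C^\infty_{\mathrm{loc}}$.

The second estimate in Eq. (\ref{eq_harnack}) gives $\partial_e^2U_\delta\leq C\delta|t|^{-1}U_\delta$, so $U$ is concave.
A positive concave function on $\mathbb{R}^N$ is constant.
Therefore $U(x,t)=\Phi(-t)$, where $\Phi$ is positive and concave on $(0,\infty)$, hence nondecreasing, and
$$ \Phi''=-\lambda\Phi^{-p}, \qquad \Phi(1)=1, \qquad \Phi'(1)\leq\beta. $$

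Suppose that $\Phi(0+)>0$.
Then $U$ extends to a smooth positive solution on the compact cone $K(0,0;-1)$.
By continuous dependence on $\lambda$ and on the data at $t=-1$, we have $U_{\delta_n}\geq\frac12\Phi(0+)$ on $K(0,0;-1)\cap\{t<0\}$ for large $n$.
This contradicts the assumption on the infimum of $u$.
Thus $\Phi(0+)=0$.

The quantity $e_0:=\Phi'^2-\frac{2\lambda}{p-1}\Phi^{1-p}$ is constant, and it is nonnegative.
This is clear if $\lambda=0$.
If $\lambda>0$, then $\Phi$ is unbounded, since otherwise $\Phi''\leq-c$, and we evaluate $e_0$ at infinity.
For $R:=\Phi^{1/\beta}$ we find
$$ \beta R'=\Big(\frac{2\lambda}{p-1}+e_0\Phi^{p-1}\Big)^{1/2}. $$
Hence $R$ is convex with $R(0+)=0$, $R(1)=1$ and $R'(1)\leq 1$.
This forces $R'=1$ on $(0,1)$, so $e_0=0$ and $R'=1$ everywhere.
We conclude that $U=(-t)^\beta$ and $\lambda=\beta\mu$.
The last identity means that $\delta_n^{-\beta}g(\delta_n)\to\kappa$.
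\end{proof}

\subsection{The Generic Profile}
Let $\mathcal{T}\subset\mathcal{X}$ be the set of data with $T<\infty$ and $Z\subset\Omega$.

\begin{theorem}
\label{thm_generic}
Let $N\leq 3$ and $p>1$.
\begin{itemize}
\item[(i)] There is a set $\mathcal{G}\subset\mathcal{T}$, open in $\mathcal{X}$ and dense in $\mathcal{T}$, such that for data in $\mathcal{G}$ the touchdown set consists of one nondegenerate point of ODE type. In particular, Eq. (\ref{eq_profile}) holds.
\item[(ii)] Let $\Omega$ be a ball centered at $0$. There is a subset of $\mathcal{T}$, open among the radial data in $\mathcal{X}$ and dense among the radial data in $\mathcal{T}$, on which the following holds. All touchdown points are of ODE type, and if $0\in Z$, then $Z=\{0\}$ and Eq. (\ref{eq_profile}) holds with $q(x)=c|x|^2$ for some $c>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Starting from data in $\mathcal{T}$, we make three arbitrarily small perturbations and arrive at data which have a whole neighbourhood with the property in (i).
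The union of these neighbourhoods is $\mathcal{G}$.
After each perturbation we call the new solution $u$ again.

\emph{Step 1: all touchdown points become of ODE type.}
Choose $\ell\in(0,T)$ and $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on the $4\ell$--neighbourhood of $Z$.
For small $s\geq 0$ let $u^s$ have the data $(u-s\chi,u_t)$ at time $t_1:=T-\ell$, and denote its touchdown time and set by $T(s)$ and $Z(s)$.
If $s'>s$, Lemma \ref{lem_pos} gives
\begin{equation}
\label{eq_order}
u^s(x,t)\geq u^{s'}(x,t)+s'-s \quad\mbox{for } \operatorname{dist}(x,Z)\leq 2\ell,\ t_1\leq t<\min\{T,T(s),T(s')\}.
\end{equation}
Taking $s=0$ we see that $T(s')\leq T$, since otherwise $u\geq s'$ near $Z\times\{T\}$.
By Lemma \ref{lem_local}, $T(s)\to T$ as $s\to 0$, and $Z(s)$ lies within distance $\ell$ of $Z$ for small $s$.
Using Eq. (\ref{eq_order}) once more we obtain $T(s')\leq T(s)$ for small $s<s'$.
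Thus $T(s)$ is monotone and, by Lebesgue's theorem, differentiable at almost every small $s$.

Fix such an $s$.
There is an $M>0$ with $T(s+s')\geq T(s)-Ms'$ for small $s'\geq 0$.
For each $x_0\in Z(s)$, Proposition \ref{prop_crit} applies to $u^s$ on the cone $K(x_0,T(s)+\ell;t_1)$.
Indeed, $\chi=1$ on the base of this cone, and the condition on the infimum holds by Lemma \ref{lem_local}.
After replacing $u$ by $u^s$, every $x_0\in Z$ therefore admits a sequence $\delta_n\to 0$ with $\mathbf{f}_{\delta_n}[u]\to 0$ in $C^\infty$.
We cover $Z$ by finitely many of the balls from Lemma \ref{lem_persist} and conclude that $u$ and all nearby solutions touch down, and only at points of ODE type.

\emph{Step 2: one touchdown point remains.}
Pick $x_0\in Z$ and then $\delta$ such that $\mathbf{f}_\delta[u]\in\mathcal{U}$ and the closed $4\delta$--neighbourhood of $Z$ lies in $\Omega$.
Let $\omega\in C_c^\infty(\Omega)$ be nonnegative, zero on $\overline{B_\delta(x_0)}$, and positive at all other points within distance $3\delta$ of $Z$.
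Let $\tilde u$ have the data $(u,u_t+\varepsilon\omega)$ at time $T-\delta$, with a small $\varepsilon>0$.
Then $\mathbf{f}_\delta[\tilde u]\in\mathcal{U}$, and $\tilde Z$ lies within distance $\delta$ of $Z$ by Lemma \ref{lem_persist}.
Since $\tilde u=u$ in $K(x_0,T;T-\delta)$ as long as both exist, we have $\tilde T\leq T$.
Let $w\geq 0$ be the free wave with data $(0,\omega)$ at time $T-\delta$.
Lemma \ref{lem_pos} yields
$$ \tilde u\geq u+\varepsilon w \quad\mbox{for } \operatorname{dist}(x,Z)\leq 2\delta,\ T-\delta\leq t<\tilde T. $$
This excludes $\tilde T<T$.
If $x\neq x_0$ is within distance $\delta$ of $Z$, then $\omega$ is positive somewhere on $\partial B_\delta(x)$.
The formulae of d'Alembert, Poisson and Kirchhoff give $w(x,T)>0$, so $x\notin\tilde Z$.
Hence $\tilde T=T$ and $\tilde Z=\{x_0\}$.

\emph{Step 3: the point becomes nondegenerate.}
Now $Z=\{x_0\}$ and $\mathbf{f}:=\mathbf{f}_\delta[u]\in\mathcal{U}$.
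By Lemma \ref{lem_persist}, $\theta_{\mathbf{f}}$ has a local minimum at $0$.
Let $r_0$ and $\mathbf{f}^n$ be given by Lemma \ref{lem_nondeg}.
Lemma \ref{lem_persist} also shows that, for all $\tilde u$ in an open neighbourhood of $u$, the set $\tilde Z$ lies in $B_{\delta r_0}(x_0)$ and consists of the points where $\tilde\theta$ attains its minimum over the closure of this ball.
For large $n$, $\mathbf{f}^n$ defines a compactly supported perturbation at time $T-\delta$ which belongs to this neighbourhood.
Its function $\tilde\theta$ attains the minimum at a single interior point, with positive definite Hessian.
This property is open in $C^2$, so it is shared by all nearby solutions.
This proves (i).

For (ii) we take $\chi$ radial.
If $0\notin Z$ after Step 1, the same holds for all nearby solutions and we are done.
Otherwise we carry out Steps 2 and 3 with $x_0=0$ and radial perturbations.
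For nearby radial data, $\tilde\theta$ is radial, so its unique minimum lies at the origin and its Hessian there is a multiple of the identity.
\end{proof}

By Lemma \ref{lem_local}, a solution with $Z=\{x_0\}$ extends to $t=T$ for $x\neq x_0$, and Eq. (\ref{eq_profile}) remains valid there.
A radial solution which is increasing in $|x|$ near its touchdown time has $0\in Z$.
For $p=2$, Theorem \ref{thm_generic} (ii) thus gives
$$ u(x,t)\sim\left(\tfrac92\right)^{1/3}\big(T-t+c|x|^2\big)^{2/3}, $$
which is part (b) of the conjecture.
We also note that $\mathcal{T}\setminus\mathcal{G}$ lies in the boundary of the open set $\mathcal{G}$ and is therefore nowhere dense in $\mathcal{X}$.
Every other kind of interior touchdown is destroyed by suitable arbitrarily small perturbations.

\section{The Problem in One Space Dimension}
Let $\Omega$ be an interval and let $u$ be any solution with $T<\infty$.
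The functions $\phi:=-(u_t+u_x)$ and $\psi:=-(u_t-u_x)$ satisfy
\begin{equation}
\label{eq_riemann}
(\partial_t-\partial_x)\phi=(\partial_t+\partial_x)\psi=u^{-p}.
\end{equation}

\subsection{An Estimate Near the Boundary}

\begin{lemma}
\label{lem_boundary}
The set $Z$ does not contain an endpoint of $\Omega$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the endpoint $0$ of $\Omega=(0,L)$.
Fix $R:=\frac12\min\{T,L\}$ and let $0<\ell<R$.
We use the null coordinates $(x,t)=(s+r,T-\ell+s-r)$ with $0\leq s<\ell$ and $0\leq r\leq R$.
Then $\partial_su=-\phi$ and $\partial_r\phi=-u^{-p}$.
At $r=R$ we have $t\leq T-R$ and hence $|\phi|\leq C$.
Here and below the constants are independent of $\ell$.
Define
$$ I(s):=\frac{1}{p-1}\int_0^Ru^{1-p}dr, \qquad J(s):=\int_0^Ru^{-p}dr=\phi|_{r=0}-\phi|_{r=R}. $$
Then
$$ I'=\int_0^Ru^{-p}\phi\,dr=\tfrac12\phi^2|_{r=0}-\tfrac12\phi^2|_{r=R}\geq\tfrac14J^2-C. $$
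H\"older's inequality gives $I\leq CJ^{(p-1)/p}$, so $I'\geq cI^{2p/(p-1)}-C$.
Since $I$ is finite on $[0,\ell)$, this implies $I(s)\leq C(\ell-s)^{-\mu}$.
On the interval where $2^{-n-1}\ell\leq\ell-s\leq 2^{-n}\ell$ we deduce $\int J^2ds\leq C(2^{-n}\ell)^{-\mu}$, and hence $\int Jds\leq C(2^{-n}\ell)^{\beta/2}$.
Summing over $n\geq 0$ and using the boundary condition, we obtain
$$ u|_{r=0}=1-\int_0^s\phi|_{r=0}\,ds'\geq 1-C\ell^{\beta/2}. $$
In the original variables, $u(x,t)\geq 1-C(T-t+x)^{\beta/2}$ near $(0,T)$.
\end{proof}

\subsection{Classification of Touchdown Points}
Let $x_0\in Z$.
We translate $(x_0,T)$ to the origin and fix $\ell>0$ such that $u$ is defined for $|x|\leq 4\ell$, $-\ell\leq t<0$.
Let $\Gamma:=K(0,0;-\ell)\cap\{t<0\}$.

\begin{lemma}
\label{lem_riemann}
Both $\phi$ and $\psi$ tend to $+\infty$ as $(x,t)\to(0,0)$ in $\Gamma$.
\end{lemma}

\begin{proof}
By Eq. (\ref{eq_riemann}), $\phi,\psi\geq-C_0$ for $|x|\leq 3\ell$, $-\ell\leq t<0$.
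In this region we therefore have
\begin{equation}
\label{eq_mono}
u(x',t')\leq u(x,t)+C_0(t'-t) \quad\mbox{if } |x'-x|\leq t'-t.
\end{equation}
Let $(x,t)\in\Gamma$ and $h:=|t|/3$.
We integrate Eq. (\ref{eq_main}) over the square with vertices $(x,t)$, $(x\pm h,t+h)$ and $(x,t+2h)$.
Since $u>0$, this gives
$$ \tfrac12\iint u^{-p}\leq u(x+h,t+h)+u(x-h,t+h). $$
By Eq. (\ref{eq_mono}) it follows that $h^2\leq 2(u(x,t)+2C_0h)^{p+1}$.
As $\beta<1$, we conclude that
\begin{equation}
\label{eq_lower}
u(x,t)\geq c|t|^\beta \quad\mbox{in }\Gamma.
\end{equation}

We claim that $\int_{-\ell}^0u(-t,t)^{-p}dt=\infty$.
Suppose the integral is finite.
For $X=(x,t)\in\Gamma$ with $x>t$, let $X^*:=(-t^*,t^*)$ with $t^*:=(t-x)/2$.
This is the point where the right--moving characteristic through $X$ meets the right edge of $\Gamma$.
Eqs. (\ref{eq_mono}) and (\ref{eq_lower}) give $u(X^*)\leq Cu(X)$.
Along a left--moving characteristic we have $dt^*=dt$, so Eq. (\ref{eq_riemann}) shows that $\phi\leq C$ in $\Gamma$.
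Hence $u(X)\leq u(X^*)+C|t|$.

By Lemma \ref{lem_local} and continuity there are points $X_n$ in the interior of $\Gamma$ with $u(X_n)\to 0$.
Then $X_n^*\to(0,0)$ and $u(X_n^*)\to 0$.
For fixed $t<0$ and large $n$, apply the last inequality to the point $X$ at time $t$ with $X^*=X_n^*$.
In the limit we obtain $c|t|^\beta\leq C|t|$, which is false for small $|t|$.
This proves the claim.

Finally,
$$ \phi(x,t)\geq-C_0+\int_{-\ell}^tu(x+t-t',t')^{-p}dt', $$
and the right--hand side tends to infinity as $(x,t)\to(0,0)$ by Fatou's lemma.
The statement for $\psi$ follows by reflection.
\end{proof}

\begin{theorem}
\label{thm_1d}
Let $N=1$ and $p>1$.
For all data in $\mathcal{X}$ with $T<\infty$, every touchdown point lies in $\Omega$ and is of ODE type.
For an open and dense subset of these data there is exactly one touchdown point, and it is nondegenerate.
\end{theorem}

\begin{proof}
The second statement follows from Lemma \ref{lem_boundary} and Theorem \ref{thm_generic}.
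For the first we verify the assumptions of Proposition \ref{prop_crit} at a touchdown point, placed at the origin.
By Lemma \ref{lem_riemann} and continuity there are $t_1<0<h$ and $s_0>0$ such that $\phi,\psi\geq 1$ for $|x|\leq h-t_1$ and $t_1\leq t\leq t_1+s_0$.
Let $K:=K(0,h;t_1)$, and let $H_s$ be the free wave which has the same data at time $t_1$ as $u(x,t+s)$.
For $(x,t)\in K$ and $x_\pm:=x\pm(t-t_1)$, d'Alembert's formula and Eq. (\ref{eq_main}) give
$$ \partial_sH_s(x,t)=-\frac12\Big(\phi(x_+,t_1+s)+\psi(x_-,t_1+s)+\int_{x_-}^{x_+}u(x',t_1+s)^{-p}dx'\Big)\leq-1 $$
for $0\leq s\leq s_0$.
Thus $H_s\leq H_0-s$.
If $u^s$ has the data $(u-s,u_t)$ at time $t_1$, then $(u^s)^{\mathrm{free}}=H_0-s$, and Lemma \ref{lem_pos} gives $u^s(x,t)\geq u(x,t+s)$ as long as both exist in $K$.
Hence $u^s$ exists on $K\cap\{t<-s\}$.
The condition on the infimum holds by Lemma \ref{lem_local}, so Proposition \ref{prop_crit} applies with $M=1$.
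Lemma \ref{lem_persist} completes the proof.
\end{proof}

\section{Self--Similar Solutions}
\label{sec_ss}

\subsection{Existence of Nontrivial Profiles}
We show that Theorem \ref{thm_1d} has no counterpart for $N\geq 2$.
In this section $y=|x|/(T-t)$.
The function $u=(T-t)^\beta U(y)$ solves Eq. (\ref{eq_main}) if and only if
\begin{equation}
\label{eq_U}
(1-y^2)U''+\Big(\frac{N-1}{y}-2\mu y\Big)U'+\beta\mu U-U^{-p}=0.
\end{equation}
Set $\gamma:=\beta(N-2+\beta)$, $D:=N-1+2\beta$ and $b_*:=\gamma^{-1/(p+1)}$.
Then $b_*y^\beta$ is a singular solution, and $U=b_*y^\beta W$ transforms Eq. (\ref{eq_U}) into
\begin{equation}
\label{eq_W}
y^2(1-y^2)W''+y(D-2y^2)W'+\gamma(W-W^{-p})=0.
\end{equation}
We assume the condition of Joseph--Lundgren type (cf. Ref. \onlinecite{JL})
\begin{equation}
\label{eq_JL}
N\geq 2, \qquad (N-2)^2<4p\gamma.
\end{equation}
The inequality is equivalent to $(D-1)^2<4(p+1)\gamma$.
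It holds for $N=2,3$ and all $p>1$, and for $p=2$ it means $2\leq N\leq 7$.

\begin{theorem}
\label{thm_ss}
Assume Eq. (\ref{eq_JL}).
Then Eq. (\ref{eq_U}) has a sequence of positive, strictly increasing solutions $U_j$ on $[0,\infty)$ such that $U_j(|\cdot|)$ is smooth on $\mathbb{R}^N$ and $y^{-\beta}U_j(y)$ has a finite positive limit as $y\to\infty$.
As $j\to\infty$, we have $U_j(0)\to 0$ and $U_j(y)\to b_*y^\beta$ locally uniformly on $(0,\infty)$.
\end{theorem}

\begin{proof}
We match an outer and an inner family of solutions at $y=\frac12$.

\emph{The outer family.}
In the variable $\zeta=1/y$, Eq. (\ref{eq_W}) reads
$$ (\zeta^2-1)W_{\zeta\zeta}+(2-D)\zeta W_\zeta+\gamma(W-W^{-p})=0. $$
Let $\mathcal{A}_i$ be the space of real power series $\sum w_n(\zeta-1)^n$ with norm $\sum(1+n)^i(\frac32)^n|w_n|$.
Since $\mathcal{A}_0$ is a Banach algebra, the left--hand side is a smooth map from a neighbourhood of $1$ in $\mathcal{A}_2$ to $\mathcal{A}_0$.
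Its derivative at $W=1$ is Fredholm of index one.
Indeed, $\partial_\zeta^2:\mathcal{A}_2\to\mathcal{A}_0$ has index two, multiplication by $\zeta-1$ on $\mathcal{A}_0$ has index $-1$, multiplication by $\zeta+1$ is invertible, and the remaining terms are compact.
Elements of the kernel satisfy
$$ (n+1)(2n+2-D)w_{n+1}+\big(n^2-(D-1)n+(p+1)\gamma\big)w_n=0, \qquad n\geq 0. $$
The coefficient of $w_n$ never vanishes, by Eq. (\ref{eq_JL}).
The coefficient of $w_{n+1}$ vanishes for at most one $n$, and in that case $w_0=\dots=w_n=0$.
Thus the kernel has dimension at most one.
By the index, its dimension is exactly one and the derivative is surjective.
The implicit function theorem gives a smooth curve $\varepsilon\mapsto W^\varepsilon\in\mathcal{A}_2$ of solutions with $W^0=1$ and nonzero tangent.
These solutions are analytic and $C^1$--close to $1$ for $0\leq\zeta\leq 2$, an interval which includes both the lightcone and $y=\infty$.
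The plane curve $\Lambda(\varepsilon):=(W^\varepsilon-1,y\partial_yW^\varepsilon)|_{y=1/2}$ satisfies $\Lambda(0)=0$, and $\Lambda'(0)\neq 0$ by uniqueness for the linearized ODE.

\emph{The inner family.}
For $a>0$ let $U_a$ be the smooth even solution of Eq. (\ref{eq_U}) near $y=0$ with $U_a(0)=a$, and let $W_a$ be the corresponding solution of Eq. (\ref{eq_W}).
The function
$$ H:=\tfrac12y^2(1-y^2)W'^2+\gamma\int_1^W(s-s^{-p})ds $$
satisfies $H'=-(D-1)yW'^2\leq 0$.
The integral is positive for $W\neq 1$ and diverges as $W\to 0$ and as $W\to\infty$.
Hence $W_a$ exists and is positive on $(0,1)$.
The rescaled function $V_a(z):=a^{-1}U_a(a^{1/\beta}z)$ solves
$$ V''+\frac{N-1}{z}V'-V^{-p}=a^{p+1}\big(z^2V''+2\mu zV'-\beta\mu V\big), \qquad V(0)=1,\quad V'(0)=0. $$
As $a\to 0$ it converges in $C^2_{\mathrm{loc}}[0,\infty)$ to the solution $V_0$ for $a=0$, which has $V_0'(z)/z>0$ on $[0,\infty)$.
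As a function of $\log z$, the quotient $Y:=V_0/(b_*z^\beta)$ solves the damped oscillator equation $\ddot Y+(D-1)\dot Y+\gamma(Y-Y^{-p})=0$, so $(Y,\dot Y)\to(1,0)$ as $z\to\infty$.
Now $W_a(a^{1/\beta}z)=V_a(z)/(b_*z^\beta)$ and $H$ is nonincreasing.
Thus, for every $\varepsilon'>0$ there is an $R$ such that, for all small $a$,
\begin{equation}
\label{eq_Hsmall}
H\leq\varepsilon' \quad\mbox{on } [Ra^{1/\beta},1).
\end{equation}
In particular, $P_a(y):=(W_a-1,yW_a')$ tends to zero locally uniformly on $(0,1)$ as $a\to 0$.

\emph{Matching.}
The vector $b_*y^\beta P_a=(U_a-b_*y^\beta,yU_a'-\beta U_a)$ is continuous in $(a,y)$ up to $y=0$, and it never vanishes, by uniqueness.
Let $\vartheta_a(y)$ be its continuous polar angle with $\vartheta_a(0)=-\arctan\beta$.
The function $w=W_a-1$ solves
$$ y^2(1-y^2)w''+y(D-2y^2)w'+k_a(y)w=0, $$
where $k_a\to(p+1)\gamma$ locally uniformly on $(0,1)$.
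If we replace $k_a$ by a constant strictly between $\frac14(D-1)^2$ and $(p+1)\gamma$, the indices at $y=0$ are not real, and solutions have infinitely many zeros in $(0,\frac12)$.
By Sturm's comparison theorem, the number of zeros of $W_a-1$ in $(0,\frac12)$ tends to infinity as $a\to 0$.
At each zero $P_a$ crosses the vertical axis clockwise, so $\vartheta_a(\frac12)\to-\infty$.

On the other hand, for small $\varepsilon>0$ the curve $\Lambda$ can be parametrized by its distance from the origin, and its polar angle is a bounded continuous function $\Psi$ of this distance.
The continuous function $a\mapsto\vartheta_a(\frac12)-\Psi(|P_a(\frac12)|)$ tends to $-\infty$ as $a\to 0$.
It therefore takes values in $2\pi\mathbb{Z}$ along a sequence $a_j\to 0$.
Then $P_{a_j}(\frac12)=\Lambda(\varepsilon_j)$ with $\varepsilon_j\to 0$, and $W_{a_j}$ and $W^{\varepsilon_j}$ join to a global solution.
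This defines $U_j$.

It remains to check monotonicity.
By Eq. (\ref{eq_Hsmall}) and $\varepsilon_j\to 0$, there is an $R$ such that $yU_j'=b_*y^\beta(\beta W+yW')>0$ for $y\geq Ra_j^{1/\beta}$ and large $j$.
For smaller $y>0$ we use that $V_{a_j}'(z)/z\to V_0'(z)/z$ uniformly on $[0,R]$.
Discarding finitely many $j$ completes the proof.
\end{proof}

The solutions $u_j:=(T-t)^\beta U_j(y)$ are smooth and positive up to $t=T$ for $x\neq 0$, and $u_j(x,T)$ is a multiple of $|x|^\beta$ rather than $|x|^{2\beta}$.
For $N=2,3$ they occur in the boundary value problem.
Indeed, let $\overline{B_{4R}}\subset\Omega$ and use a cut--off function to glue the data of $u_j$ on $B_{3R}$ to a fixed element of $\mathcal{X}$ outside $B_{4R}$.
Outside $B_R$ these data are bounded in $C^\infty$ and bounded away from zero, uniformly for small $T$.
If $T$ is small, finite speed of propagation shows that the solution stays away from zero for $|x|\geq 2R$ and equals $u_j$ for $|x|\leq 2R$.
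Thus $Z=\{0\}$, and this point is not of ODE type as soon as $U_j(0)<\kappa$.
By Theorem \ref{thm_generic} such a touchdown is nonlinearly unstable, even among radial solutions.

\subsection{Spectral Analysis of the Profiles}
Finally, we linearize around $u_j$ in the similarity coordinates Eq. (\ref{eq_sim}).
We call $\lambda$ an \emph{eigenvalue} of $U_j$ if there is a radial function $\varphi\neq 0$, smooth on the closed unit ball, such that $w=e^{(\lambda-\beta)\tau}\varphi(y)$ solves $\Box w=pu_j^{-p-1}w$ in the backward lightcone.
The value $\lambda=1$ belongs to $w=\partial_Tu_j$ and merely reflects a change of the touchdown time.

\begin{proposition}
The number of real eigenvalues $\lambda>1$ of $U_j$ tends to infinity as $j\to\infty$.
\end{proposition}

\begin{proof}
As in Ref. \onlinecite{Bizon} we use hyperbolic coordinates, $y=\tanh\xi$ and $\varrho^2=(T-t)^2-|x|^2$.
The function $w=\varrho^{-\nu}\Psi(\xi)$ solves the linearized equation if and only if
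$$ L_j\Psi:=(-\Delta_{\mathbb{H}^N}-q_j)\Psi=-\nu(\nu+1-N)\Psi, \qquad q_j:=p(1-y^2)U_j^{-p-1}. $$
The potential $q_j$ is smooth and vanishes at infinity.
Hence the negative spectrum of $L_j$ on radial functions in $L^2(\mathbb{H}^N)$ consists of simple eigenvalues.
Each of them determines a number $\nu>N-1$ and a solution $w=(T-t)^{-\nu}\varphi(y)$ with $\varphi=\Psi\cosh^\nu\xi$.
The ODE for $\varphi$ has a regular singular point at $y=1$, with indices $0$ and $\frac{N-1}{2}-\nu<0$.
The second index corresponds to the growth $\Psi\sim e^{(\nu+1-N)\xi}$, which is excluded.
So $\varphi$ is analytic at $y=1$, and $\lambda=\beta+\nu>1$ is an eigenvalue of $U_j$.

By Theorem \ref{thm_ss}, $q_j\to p\gamma/\sinh^2\xi$ locally uniformly for $\xi>0$.
By Eq. (\ref{eq_JL}), $p\gamma$ exceeds the optimal constant $\frac14(N-2)^2$ in Hardy's inequality.
Thus there is a radial $g\in C_c^\infty(\mathbb{R}^N\setminus\{0\})$ with $\int|\nabla g|^2<p\gamma\int g^2/|x|^2$.
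For small $\varepsilon$, the function $g(\xi/\varepsilon)$ makes the quadratic form of $-\Delta_{\mathbb{H}^N}-p\gamma/\sinh^2\xi$ negative.
Given $n$, we choose $n$ such functions with disjoint supports.
For large $j$ the form of $L_j$ is negative definite on their span, and the min--max principle yields $n$ negative eigenvalues.
\end{proof}

After discarding finitely many terms, all profiles $U_j$ are therefore linearly unstable.
For $p=2$ and $2\leq N\leq 7$ this makes the formal construction of Ref. \onlinecite{GHL} rigorous and confirms part (c) of the conjecture for the resulting sequence.

\end{document}
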